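\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\title[Sampling series at the Nyquist rate]{Uniformly Convergent Sampling Series at the Nyquist Rate for the Paley--Wiener Space $\mathcal{PW}^1_\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PW{\mathcal{PW}}
\def\PWo{\mathcal{PW}^1_\pi}
\def\B{\mathcal{B}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The Shannon series of a function in $\PWo$ can diverge in the supremum norm along every subsequence. We show that whether a sampling series can converge uniformly at the Nyquist rate depends on the order of its terms.

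If the samples are added in order of increasing $|k|/(2-\{\sqrt2k^2\})$, then the Shannon series converges uniformly on the real line for every function in $\PWo$. The same order works for the Hilbert transform and for every filter of bounded variation, and a suitable order exists for the real zeros of any function of sine type. In the natural order, no choice of points and kernels succeeds at the Nyquist rate: a separated set carries a uniformly convergent sampling series if and only if its lower Beurling density exceeds one. At density $1+\eps$ the best possible bound for the blocks of such a series is $(\frac1\pi+o(1))\log\frac1\eps$. It follows that the smallest Beurling sampling constant at this density is $(\frac2\pi+o(1))\log\frac1\eps$, so that equidistant sampling is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

A sampling series rebuilds a bandlimited function by adding one term for each sample. The model case is the Shannon series
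\begin{equation}\label{eq:shannon}
f(t)=\sum_{k\in\Z}f(k)\sinc(t-k),\qquad \sinc t=\frac{\sin\pi t}{\pi t}.
\end{equation}
Such a series is normally summed in the \emph{natural order}, over $|k|\le N$. This paper examines the role of that convention in the largest Paley--Wiener space. We prove four theorems. Two of them (Theorems~\ref{thm:shannon} and~\ref{thm:sine}) give a fixed order in which the classical series converge uniformly for all functions in $\PWo$. The other two (Theorems~\ref{thm:density} and~\ref{thm:sharp}) show that in the natural order no sampling points and no kernels can do this without oversampling, and they determine the cost of approaching the Nyquist rate.

We first fix notation. The Paley--Wiener space $\PW^p_\sigma$ consists of the functions
\[
f(z)=\frac1{2\pi}\int_{-\sigma}^{\sigma}\hat f(\omega)e^{i\omega z}\,d\omega,\qquad
\|f\|_{\PW^p_\sigma}=\Big(\frac1{2\pi}\int_{-\sigma}^\sigma|\hat f(\omega)|^p\,d\omega\Big)^{1/p}<\infty .
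\]
We write $\|f\|$ for the norm of $\PWo$ and $\|f\|_\infty$ for the supremum over $\R$. The Bernstein space $\B^\infty_\sigma$ consists of the entire functions of exponential type at most $\sigma$ that are bounded on $\R$. A set $\Lambda\subset\R$ is \emph{separated} if the distances between its points are bounded below. Its lower Beurling density is
\[
D^-(\Lambda)=\lim_{L\to\infty}\ \inf_{x\in\R}\frac{\#(\Lambda\cap[x,x+L])}{L},
\]
and the Nyquist rate is density one. We put $e(x)=e^{2\pi ix}$, and $\{x\}$ is the fractional part of $x$. Norms of operators are taken from $\PWo$ to the bounded functions on $\R$. By the duality of $L^1$ and $L^\infty$, a finite sum $Tf=\sum_kf(t_k)\psi_k$ has norm
\begin{equation}\label{eq:norm}
\|T\|=\sup_{t\in\R}\ \sup_{|\omega|\le\pi}\Big|\sum_ke^{i\omega t_k}\psi_k(t)\Big|.
\end{equation}

For $1<p<\infty$ the series \eqref{eq:shannon} converges absolutely and uniformly for every $f\in\PW^p_\pi$. For $p=1$ the classical result is local.

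\begin{theorem}[Brown~\cite{Bro67}]
For every $f\in\PWo$, the sums $\sum_{|k|\le N}f(k)\sinc(t-k)$ converge to $f(t)$ uniformly on bounded intervals.
\end{theorem}

Butzer raised the question of convergence on the whole line (see~\cite{BF14}), and the answers at the Nyquist rate have been negative. Boche and M\"onich~\cite{BM08} found a function in $\PWo$ for which the partial sums are unbounded, both for \eqref{eq:shannon} and for a class of related series on the integers. Boche and Farrell~\cite{BF14} proved \emph{strong divergence}: the supremum norms of the partial sums can tend to infinity, so that no subsequence converges. They obtained the same for sampling at sine wave crossings. Boche and M\"onich~\cite{BM15} then showed that the divergence can occur at any rate $o(\log N)$, and that for the Hilbert transform it persists under oversampling. For reconstruction itself, oversampling restores uniform convergence. The survey~\cite{BP15} describes this body of work.

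Uniform approximation from Nyquist samples is easy if one gives up the form of a series, since the Fej\'er means of \eqref{eq:shannon} converge in norm. These means revise the weight of every sample at every stage. For a series, in which each term is added once, two questions remain.
\begin{itemize}
\item[Q1)] Is there an order of the terms in which \eqref{eq:shannon} converges uniformly on $\R$ for every $f\in\PWo$?
\item[Q2)] If the natural order is kept, is there some choice of points $t_k$ at the Nyquist rate and of kernels $\psi_k$ for which $\sum_{|k|\le N}f(t_k)\psi_k$ converges uniformly to $f$ for every $f\in\PWo$?
\end{itemize}

Section~\ref{sec:shannon} answers Q1) positively with an explicit order, and Section~\ref{sec:sine} extends the answer to the zeros of functions of sine type. Section~\ref{sec:natural} answers Q2) negatively for all separated sets and all kernels. That answer comes from a sharp lower bound, which is proved in Section~\ref{sec:lower}.

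\section{Uniform Convergence of the Reordered Shannon Series}\label{sec:shannon}

We treat reconstruction and filtering together. For a bounded function $b$ on $[-\pi,\pi]$, let $H_b$ be the system with transfer function $b$, so that $\widehat{H_bf}=b\hat f$, and put $s_b=H_b\sinc$. Let $\|b\|_{BV}$ be the total variation of $b$ after extension by zero to $\R$. Let $E_x(f)$ be the distance in $\PWo$ from $f$ to the span of the functions $\sinc(\cdot-k)$ with $|k|<x$. Trigonometric polynomials are dense in $L^1$, so $E_x(f)\to0$ as $x\to\infty$.

\begin{theorem}\label{thm:shannon}
Let $q\ge2$, and let $k_1,k_2,\dots$ be the integers listed in order of increasing
\[
\frac{|k|}{q-\{\sqrt2k^2\}},
\]
with ties broken arbitrarily. Then for every $f\in\PWo$,
\[
\lim_{n\to\infty}\ \sup_{t\in\R}\Big|f(t)-\sum_{j=1}^nf(k_j)\sinc(t-k_j)\Big|=0 .
\]
More generally, there is an absolute constant $C$ such that for all $b$ of bounded variation and all $n\ge2$,
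\begin{equation}\label{eq:rate}
\sup_{t\in\R}\Big|(H_bf)(t)-\sum_{j=1}^nf(k_j)s_b(t-k_j)\Big|\le C(\log q)\,\|b\|_{BV}\,E_{(n-1)/4}(f).
\end{equation}
\end{theorem}

For $q=2$ the order begins $0,\pm1,\dots,\pm5,\pm7,\pm8,\pm6,\pm11,\pm9,\pm10$. It depends neither on the function nor on the system, and the whole sequence of partial sums converges. The case $b(\omega)=-i\operatorname{sgn}\omega$ is the Hilbert transform. Thus the strong divergence of the Shannon series in~\cite{BF14} and of its conjugate in~\cite{BM15} is removed without an additional sample and without a change of kernel.

The proof shows that each partial sum is a de la Vall\'ee Poussin mean whose weights have been rounded to $0$ or $1$. Random rounding of these means was used by R\'ev\'esz~\cite{Rev90}, who showed that the Fourier series of a continuous function has a rearrangement with a uniformly convergent subsequence of partial sums. There the order depends on the function. Here one order must serve all functions, all partial sums and all $t$, so we need cancellation on \emph{every} interval of integers. A quadratic phase provides it.

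In the natural order the $n$th index has modulus about $n/2$. The order of Theorem~\ref{thm:shannon} changes this by a relative amount $O(1/q)$. The next statement shows that a relative change tending to zero would not suffice. Its proof adapts that of Boche and Farrell for the natural order.

\begin{proposition}\label{prop:small}
If $k_1,k_2,\dots$ is an enumeration of $\Z$ with $2|k_n|/n\to1$, then there is an $f\in\PWo$ such that
$\lim_{n\to\infty}\|\sum_{j\le n}f(k_j)\sinc(\cdot-k_j)\|_\infty=\infty$.
\end{proposition}

\begin{proof}
Put $R_n=\max_{j\le n}|k_j|$ and $M_n=\min_{j>n}|k_j|-1$. Both are asymptotic to $n/2$, so
\[
\lambda_n:=\frac1\pi\log\frac{R_n+3/2}{R_n-M_n+1/2}\to\infty .
\]
Choose a positive convex sequence $g(0),g(1),\dots$ that decreases to zero so slowly that $g(R_n)\lambda_n\to\infty$. The numbers $g(|k|)$ are the Fourier coefficients of an integrable function~\cite[Ch.~V, \S1]{Zyg02}. Hence there is an $f\in\PWo$ with $f(k)=(-1)^kg(|k|)$. At $t=R_n+\frac12$ all terms of the $n$th partial sum have the same sign, and those with $0\le k\le M_n$ contribute at least $g(R_n)\lambda_n$.
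\end{proof}

\begin{remark}
No order gives convergence in the norm of $\PWo$ for all $f$. On that space the partial sum over a finite set $A$ has norm $\frac1{2\pi}\int_{-\pi}^\pi|\sum_{k\in A}e^{ik\omega}|\,d\omega$. This is at least $c\log|A|$ by the solution of Littlewood's problem~\cite{Kon81,MPS81}.
\end{remark}

We set up the rounding in a form that also serves in Section~\ref{sec:sine}. Let $u=\{u_k\}_{k\in\Z}$ be a sequence in $[0,1)$ and let $q\ge2$. A \emph{$(u,q)$-enumeration} lists $\Z$ in order of nondecreasing
\[
r(k)=\frac{q|k|}{q-u_k}.
\]
Let $A$ consist of its first $n\ge2$ terms, and put $R=\max_{k\in A}r(k)\ge1$. Then $k\in A$ if $u_k<q(1-|k|/R)$, and $k\notin A$ if $u_k>q(1-|k|/R)$. In particular,
\begin{equation}\label{eq:sandwich}
\{k:|k|<(1-1/q)R\}\subset A\subset\{k:|k|\le R\}.
\end{equation}
We compare $A$ with a trapezoidal window by writing
\begin{equation}\label{eq:split}
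\mathbf 1_A(k)=w(k/R)+\rho_k,\qquad w(x)=\min\{1,q(1-|x|)_+\}.
\end{equation}

\begin{definition}
Let $\A$ be a family of sequences $\{a_k\}_{k\in\Z}$ with $|a_k|\le1$ that contains the constant sequence $1$. We call $u$ \emph{mixing} for $\A$ if there are $C_0>0$ and $0<\theta<1$ such that
\begin{equation}\label{eq:mixing}
\Big|\sum_{k\in I}a_ke(mu_k+\alpha k)\Big|\le C_0|m|\,|I|^{1-\theta}
\end{equation}
for all $a\in\A$, all integers $m\ne0$, all $\alpha\in\R$ and all finite intervals $I\subset\Z$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $u$ be mixing for $\A$, and let $\rho_k$ be given by \eqref{eq:split}. If $t_{k+1}-t_k\ge d>0$ for all $k$, then for all $a\in\A$ and $t\in\R$,
\[
\Big|\sum_{|t-t_k|\ge d}\frac{\rho_ka_k}{t-t_k}\Big|\le\frac Cd ,
\]
where $C$ depends only on $C_0$ and $\theta$.
\end{lemma}

\begin{proof}
We first show that for every interval $I$,
\begin{equation}\label{eq:disc}
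\Big|\sum_{k\in I}\rho_ka_k\Big|\le C|I|^{1-\theta/2}.
\end{equation}
By \eqref{eq:sandwich}, $\rho_k$ vanishes outside the two intervals $(1-1/q)R\le\pm k\le R$. We may assume that $I$ lies in one of them. Then $v_k=w(k/R)$ is an affine function of $k$ on $I$.

Put $\beta(x)=\frac12-\{x\}$ for $x\notin\Z$. At an integer we allow $\beta$ to take either value $\pm\frac12$, possibly a different one at each occurrence. Considering the cases $u_k<v_k$, $u_k>v_k$ and $u_k=v_k$ gives
\[
\rho_k=\beta(u_k)+\beta(v_k-u_k).
\]
By a theorem of Vaaler~\cite{Vaa85}, for each integer $H\ge1$ there are coefficients $|\gamma_m|\le1/(2\pi|m|)$ such that
\[
\Big|\beta(x)-\sum_{0<|m|\le H}\gamma_me(mx)\Big|\le\frac1{2H+2}\sum_{|m|\le H}\Big(1-\frac{|m|}{H+1}\Big)e(mx).
\]
This holds for both values of $\beta$ at an integer, because there the sum on the left is $0$ and the right side is $\frac12$.

Take $x_k=u_k$ or $x_k=v_k-u_k$. Since $v_k$ is affine, \eqref{eq:mixing} applies to $\sum_Ia_ke(mx_k)$ and to $\sum_Ie(mx_k)$ for $m\ne0$. Hence
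\[
\Big|\sum_{k\in I}a_k\beta(x_k)\Big|\le C\big(H|I|^{1-\theta}+|I|/H\big).
\]
The choice $H=\lceil|I|^{\theta/2}\rceil$ gives \eqref{eq:disc}.

Now number the points $t_k\ge t+d$ from left to right by $j=1,2,\dots$. The $j$th point is at distance at least $jd$ from $t$. For $2^p\le j<2^{p+1}$ the weights $1/(t_k-t)$ decrease and are at most $2^{-p}/d$. By \eqref{eq:disc} and summation by parts, this range contributes at most $C2^{-p\theta/2}/d$. We sum over $p\ge0$ and treat the points to the left of $t$ in the same way.
\end{proof}

\begin{lemma}\label{lem:weyl}
The sequence $u_k=\{\sqrt2k^2\}$ is mixing for the family of sequences $\{e^{i\xi k}\}_{k\in\Z}$, $\xi\in\R$.
\end{lemma}

\begin{proof}
This is Weyl's differencing argument. Let $|I|=n$ and $S=\sum_{k\in I}e(m\sqrt2k^2+\alpha k)$. Expanding $|S|^2$ and summing geometric series gives
\[
|S|^2\le n+\sum_{j=1}^{n-1}\frac1{\operatorname{dist}(2mj\sqrt2,\Z)} .
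\]
For integers $l\ge1$ and $p$ we have $|p^2-2l^2|\ge1$, and so $\operatorname{dist}(l\sqrt2,\Z)\ge1/(4l)$. The points $2mj\sqrt2$, $0\le j<n$, are therefore at least $1/(8|m|n)$ apart modulo one. Thus $|S|^2\le n+16|m|n(1+\log n)$, which gives \eqref{eq:mixing} with $\theta=\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shannon}]
The order in the theorem is a $(u,q)$-enumeration with $u_k=\{\sqrt2k^2\}$. Let $A$ be the set of its first $n$ terms, and put $Sf=\sum_{k\in A}f(k)s_b(\cdot-k)$. We estimate $\|S\|$ by \eqref{eq:norm}, splitting $\mathbf 1_A$ as in \eqref{eq:split}.

The window is $w(x)=\int_\R W(\xi)e^{ix\xi}d\xi$, where
\[
W(\xi)=\frac{2q}{\pi\xi^2}\sin\Big(\Big(1-\frac1{2q}\Big)\xi\Big)\sin\frac{\xi}{2q}.
\]
Since $|W(\xi)|\le C\min\{1,|\xi|^{-1},q\xi^{-2}\}$, we have $\int|W|\le C\log q$. By Poisson summation,
\[
\Big|\sum_kw(k/R)e^{i\omega k}s_b(t-k)\Big|
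\le\frac{\|b\|_\infty}{2\pi}\int_{-\pi}^\pi\Big|\sum_kw(k/R)e^{i(\omega-\xi)k}\Big|\,d\xi\le\|b\|_\infty\int_\R|W| .
\]

In $\sum_k\rho_ke^{i\omega k}s_b(t-k)$, at most two terms have $|t-k|<1$, and each is bounded by $\|b\|_\infty$. Integration by parts gives $s_b(x)=\frac i{2\pi x}\int e^{i\xi x}\,db(\xi)$. The other terms therefore add up to
\[
\frac i{2\pi}\int e^{i\xi t}\sum_{|t-k|\ge1}\frac{\rho_ke^{i(\omega-\xi)k}}{t-k}\,db(\xi).
\]
By Lemmas~\ref{lem:round} and~\ref{lem:weyl}, this has modulus at most $C\|b\|_{BV}$. Hence $\|S\|\le C(\log q)\|b\|_{BV}$.

By \eqref{eq:sandwich} we have $R\ge(n-1)/2$, so $A$ contains every $k$ with $|k|<(n-1)/4$. Thus $Sp=H_bp$ for every $p$ in the span of the corresponding functions $\sinc(\cdot-k)$. Applying $H_b-S$ to $f-p$ gives \eqref{eq:rate}. The first assertion is the case $b=1$.
\end{proof}

\section{Reordering at the Zeros of Functions of Sine Type}\label{sec:sine}

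An entire function $\phi$ of exponential type $\pi$ is of \emph{sine type} if its zeros are simple and separated and $|\phi(x+iy)|e^{-\pi|y|}$ is bounded above and below by positive constants for large $|y|$. Suppose that its zeros $t_k$, $k\in\Z$, are real and increasing, and put
\[
\phi_k(t)=\frac{\phi(t)}{\phi'(t_k)(t-t_k)}.
\]
This setting includes the sine wave crossings for which strong divergence is proved in~\cite{BF14}. We use the following facts~\cite[Lecture~22]{Lev96}.
\begin{itemize}
\item[i)] There are constants with $0<d\le t_{k+1}-t_k\le d'$ for all $k$.
\item[ii)] $\phi$ is bounded on $\R$, and $c:=\inf_k|\phi'(t_k)|>0$.
\item[iii)] Every $g\in\PW^2_\pi$ satisfies $g=\sum_kg(t_k)\phi_k$, with convergence in norm and hence uniformly.
\end{itemize}
Fact ii) and Bernstein's inequality give $|\phi_k(t)|\le C/(1+|t-t_k|)$.

\begin{theorem}\label{thm:sine}
Let $\phi$ be of sine type with real zeros. There is a sequence $u$ such that, for every $q\ge2$, every $(u,q)$-enumeration $k_1,k_2,\dots$ and every $f\in\PWo$,\[
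\lim_{n\to\infty}\ \sup_{t\in\R}\Big|f(t)-\sum_{j=1}^nf(t_{k_j})\phi_{k_j}(t)\Big|=0 .
\]
\end{theorem}

The order now depends on the sampling points. Independent random numbers $u_k$ do not satisfy \eqref{eq:mixing}, because somewhere along $\Z$ they form long runs of nearly equal values. We use randomness one scale at a time instead.

\begin{lemma}\label{lem:mix}
There is a sequence $u$ that is mixing for the family $\A$ consisting of the constant sequence $1$ and the sequences $\{ce^{i\omega t_k}/\phi'(t_k)\}_{k\in\Z}$, $|\omega|\le\pi$.
\end{lemma}

\begin{proof}
Put $L_j=2^{2^j}$ for $j\ge0$. A \emph{block of level $j$} is a set $[pL_j,(p+1)L_j)\cap\Z$ with $p\in\Z$. A block $Q$ of level $j+1$ consists of $L=L_j$ blocks of level $j$. We claim that, whatever the values $u_k$ on $Q$, we can add constants $\xi_1,\dots,\xi_L$ modulo one on these $L$ blocks so that afterwards
\begin{equation}\label{eq:block}
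\Big|\sum_{k\in Q}a_ke(mu_k+\alpha k)\Big|\le CL^{3/2}\sqrt{\log L}\qquad(a\in\A,\ 0<|m|\le L,\ \alpha\in\R).
\end{equation}

Choose the $\xi_p$ independently and uniformly in $[0,1)$. For fixed $a,m,\alpha$ the sum has the form $\sum_pe(m\xi_p)z_p$ with $|z_p|\le L$. By Hoeffding's inequality its modulus exceeds $xL^{3/2}$ with probability at most $4e^{-x^2/4}$. The modulus is $1$-periodic in $\alpha$, and by i) it is $CL^4$-Lipschitz in $\alpha$ and $\omega$. So it suffices to control $CL^9$ choices of the parameters, and $x=C\sqrt{\log L}$ proves the claim.

Start from $u=0$, and apply the claim to all blocks of level $j+1$, for $j=0,1,2,\dots$ in turn. Adding one constant on all of $Q$ does not affect \eqref{eq:block}. This has two consequences. First, later stages preserve the estimates of earlier stages. Second, at stage $j$ we may leave unchanged the two blocks of level $j$ that contain $0$ and $-1$. Each $u_k$ then changes finitely often, and the limiting sequence satisfies \eqref{eq:block} on all blocks.

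Let $I$ be an interval with $n\ge16$ points. Choose $j$ with $L_{j+1}\le\sqrt n<L_{j+2}$, so that $L=L_j>n^{1/8}$. Apart from at most $2\sqrt n$ points, $I$ is a union of blocks of level $j+1$. For $|m|\le L$ the sum in \eqref{eq:mixing} is therefore at most
\[
Cn\sqrt{(\log L)/L}+2\sqrt n\le Cn^{19/20}.
\]
For $|m|>L$ it is at most $n\le|m|n^{7/8}$. Thus \eqref{eq:mixing} holds with $\theta=1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Take $u$ from Lemma~\ref{lem:mix}. Constants may depend on $\phi$ and $q$. By iii) the span of the $\phi_k$ is dense in $\PWo$, and each of its elements is reproduced by all late partial sums. It therefore suffices to bound the norms of the partial sums, which we split by \eqref{eq:split}.

In $\sum_k\rho_ke^{i\omega t_k}\phi_k(t)$, at most two terms have $|t-t_k|<d$. The sum of the others is bounded by Lemma~\ref{lem:round} and ii). By \eqref{eq:norm}, the operators $f\mapsto\sum_k\rho_kf(t_k)\phi_k$ are uniformly bounded.

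For the window, let $\|f\|\le1$. Then $|f(\pm iR)|\le e^{\pi R}\le C|\phi(\pm iR)|$. Let $p$ be the polynomial of degree at most one that agrees with $f/\phi$ at $\pm iR$, and put
\[
g(z)=\frac{f(z)-p(z)\phi(z)}{1+z^2/R^2}.
\]
This function is entire of type at most $\pi$, and $|g(t)|\le C/(1+|t|/R)$ on $\R$. Hence $g\in\PW^2_\pi$. Also $g(t_k)=f(t_k)/(1+t_k^2/R^2)$.

Let $\kappa$ be the piecewise linear function with $\kappa(t_k)=k$, and put $v(t)=(1+t^2/R^2)w(\kappa(t)/R)$. By i), $v$ is supported in $|t|\le CR$, bounded by $C$, and Lipschitz with constant $C/R$. By iii),
\[
\sum_kw(k/R)f(t_k)\phi_k(t)=v(t)g(t)+\sum_k\big(v(t_k)-v(t)\big)g(t_k)\phi_k(t).
\]
The first term on the right is bounded. The second is at most $\frac CR\sum_k(1+t_k^2/R^2)^{-1}\le C$.
\end{proof}

\section{The Natural Order for Arbitrary Points and Kernels}\label{sec:natural}

Let $\Lambda=\{t_k\}_{k\in\Z}$ be increasing and separated, and let $\psi_k:\R\to\mathbb C$ be arbitrary bounded functions. Put
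\[
T_{M,N}f=\sum_{k=M}^Nf(t_k)\psi_k,\qquad T_N=T_{-N,N}.
\]
A \emph{test function} is a $g\in\PWo$ with $\hat g\in C_c^\infty(-\pi,\pi)$. We call the kernels \emph{reproducing} if $(T_Ng)(t)\to g(t)$ for every test function $g$ and every $t\in\R$. The kernels need not be bandlimited, interpolating, or translates of one function.

\begin{theorem}\label{thm:density}
\mbox{}
\begin{itemize}
\item[i)] If $D^-(\Lambda)\le1$, then for any reproducing kernels there is an $f\in\PWo$ such that $\limsup_{N\to\infty}\|T_Nf\|_\infty=\infty$.
\item[ii)] If $D^-(\Lambda)>1$, then there are kernels for which $T_Nf\to f$ uniformly on $\R$ for every $f\in\PWo$.
\end{itemize}
\end{theorem}

Part ii) is the familiar effect of oversampling and is included for completeness. Part i) answers Q2). It removes the restrictions on the points and kernels in the divergence theorem of~\cite{BM08}. It is a $\limsup$ statement, and we make no claim about the strong form conjectured in~\cite{BF14} for complete interpolating sequences. We obtain it together with a quantitative result.

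\begin{theorem}\label{thm:sharp}
If $D^-(\Lambda)\le1+\eps$, then any reproducing kernels satisfy
\[
\sup_{M\le N}\|T_{M,N}\|\ge\Big(\frac1\pi-o(1)\Big)\log\frac1\eps ,
\]
where $o(1)$ depends only on $\eps$ and tends to zero with $\eps$. For $\Lambda=(1+\eps)^{-1}\Z$ there are reproducing kernels for which the left side is at most $\frac1\pi\log\frac1\eps+O(1)$.
\end{theorem}

The theorem also bears on the stability of sampling in the supremum norm. Let $\mathcal K(\Lambda)$ be the least constant such that $\|f\|_\infty\le\mathcal K(\Lambda)\sup_\Lambda|f|$ for all $f\in\B^\infty_\pi$.

\begin{corollary}\label{cor:beurling}
As $\eps\to0$,
\[
\inf\{\mathcal K(\Lambda):\Lambda\text{ separated},\ D^-(\Lambda)\le1+\eps\}=\Big(\frac2\pi+o(1)\Big)\log\frac1\eps .
\]
The set $(1+\eps)^{-1}\Z$ attains this asymptotically.
\end{corollary}

Olevskii and Ulanovskii~\cite{OU15} proved the lower bound $c\log(1/\eps)$ for $\mathcal K(\Lambda)$ with an unspecified constant. Theorem~\ref{thm:sharp} bounds a smaller quantity, in which the samples come from a single exponential on a block of consecutive points, and it identifies the constant. Corollary~\ref{cor:beurling} is the counterpart with oversampling of Erd\H os's bound $\frac2\pi\log n-O(1)$ for Lagrange interpolation~\cite{Erd61}, a local version of which was proved by Tao~\cite{Tao26}.

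We use the following classical theorem.

\begin{theorem}[Beurling~\cite{Beu89}; see also~\cite{OU16}]\label{thm:beurling}
Let $\Lambda$ be separated and $\sigma>0$. An estimate $\|F\|_\infty\le C\sup_\Lambda|F|$ holds for all $F\in\B^\infty_\sigma$ if and only if $D^-(\Lambda)>\sigma/\pi$. In that case the norms $\|g\|_{\PW^2_\sigma}$ and $(\sum_{\lambda\in\Lambda}|g(\lambda)|^2)^{1/2}$ are equivalent on $\PW^2_\sigma$.
\end{theorem}

\begin{remark}
Reordering cannot lower the density below one. Suppose that $\sum f(t_k)\psi_k$ converges uniformly to $f$ in some fixed order for all $f\in\PWo$. The Banach--Steinhaus Theorem gives $\sup_k\|\psi_k\|_\infty<\infty$. Let $\sigma<\pi$, and choose a test function $m$ with $m(0)=1$ and spectrum in $(\sigma-\pi,\pi-\sigma)$. For $F\in\B^\infty_\sigma$, evaluating the series of $F(\cdot)m(\cdot-a)$ at $a$ gives $|F(a)|\le C\sup_\Lambda|F|$. Hence $D^-(\Lambda)\ge1$.
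\end{remark}

The proofs rest on the following proposition, which is proved in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:main}
Let $0<\eps<1$ and $\sigma=\pi(1+\eps)$. Let $F\in\B^\infty_\sigma$ be real on $\R$, satisfy $F(0)=\|F\|_\infty=1$, and vanish on a separated set $\Gamma$. Suppose that for each $t\in\R\setminus\Gamma$ there is a measure $\nu_t=\delta_t-\sum_{\gamma\in\Gamma}c_\gamma(t)\delta_\gamma$ such that
\begin{itemize}
\item[a)] $|\int_Je^{i\omega s}\,d\nu_t(s)|\le B$ for all bounded intervals $J$ and all $|\omega|\le\pi$;
\item[b)] $\int g\,d\nu_t=0$ for all test functions $g$.
\end{itemize}
Then $B\ge(\frac1\pi-o(1))\log\frac1\eps$, where $o(1)$ depends only on $\eps$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:sharp} and Corollary~\ref{cor:beurling}]
We begin with the lower bounds. Let $D^-(\Lambda)\le1+\eps$ and $\sigma=\pi(1+\eps)$. Let the kernels be reproducing, and suppose that
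\[
K:=\min\Big\{\sup_{M\le N}\|T_{M,N}\|,\ 2\sup_N\|T_N\|\Big\}<\infty .
\]
We use Beurling's method of limits of translates to verify the hypotheses of Proposition~\ref{prop:main} with $B=K+1$.

First, the kernels are uniformly bounded. Indeed, $\|T_N-T_{N-1}\|\le2K$. When $t_N-t_{-N}\ge1$, we may use $\omega=0$ and $\omega=\pi/(t_N-t_{-N})$ in \eqref{eq:norm}. This gives $|\psi_N(t)\pm\psi_{-N}(t)|\le2K$. Only finitely many kernels remain.

Next, add to $\Lambda$ the points of $\sigma^{-1}\Z\cap[-n-1,n+1]$. The new set is separated and has the same density. By Theorem~\ref{thm:beurling} there is an $F_n\in\B^\infty_\sigma$ with $\|F_n\|_\infty=1$ and $|F_n|\le1/n$ on this set. After passing to a real or imaginary part and renormalizing, we may take $F_n$ real, with $F_n(a_n)>1-1/n$ at some point $a_n$. Bernstein's inequality gives $|F_n|\le\frac12+\frac1n$ on $[-n,n]$, so $|a_n|>n$ for $n\ge4$.

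By symmetry and compactness we may pass to a subsequence along which $a_n\to+\infty$, the functions $F_n(\cdot+a_n)$ converge locally uniformly to a function $F$, and the sets $\Lambda-a_n$ converge locally to a separated set $\Gamma$. Then $F$ and $\Gamma$ are as in the proposition.

Fix $t\notin\Gamma$. Along a further subsequence, for each $\gamma\in\Gamma$ the value $\psi_k(t+a_n)$ at the index with $t_k-a_n\to\gamma$ converges to a limit $c_\gamma(t)$. For a test function $g$ we have
\[
g(t)=\sum_kg(t_k-a_n)\psi_k(t+a_n).
\]
The tails are uniformly small because $g$ decays rapidly, so b) follows in the limit.

For a), let $J$ be a bounded interval. We may move its endpoints off $\Gamma$ without changing $J\cap\Gamma$. For large $n$, the indices with $t_k-a_n\in J$ form a block $M\le k\le N$ of positive integers. We have
\[
T_{M,N}=T_N-T_{M-1}-T_{-N,-M}.
\]
Applied to $g(\cdot-a_n)$, the last operator tends to zero uniformly, since $\sum_{k<0}|g(t_k-a_n)|\to0$. Whichever term attains the minimum defining $K$, we obtain
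\[
\Big|\sum_{\gamma\in J}c_\gamma(t)g(\gamma)\Big|\le K\|g\| .
\]
Each $e^{i\omega s}$ with $|\omega|\le\pi$ is a pointwise limit of test functions of norm one. Hence a) holds with $B=K+1$.

Proposition~\ref{prop:main} now gives the lower bound of Theorem~\ref{thm:sharp}. If $D^-(\Lambda)\le1$, it applies for every $\eps$, so $K$ cannot be finite. Then $\sup_N\|T_N\|=\infty$, and the Banach--Steinhaus Theorem gives Theorem~\ref{thm:density}~i).

For Theorem~\ref{thm:density}~ii), choose $\pi<\sigma<\pi D^-(\Lambda)$. By Theorem~\ref{thm:beurling} there is a dual frame $\{\chi_k\}$, bounded in $\PW^2_\sigma$, such that $g=\sum_kg(t_k)\chi_k$ for all $g\in\PW^2_\sigma$. Let $m$ be a Schwartz function with $m(0)=1$ and spectrum in $[\pi-\sigma,\sigma-\pi]$. Taking $g=f(\cdot)m(\cdot-t)$ gives
\[
f(t)=\sum_kf(t_k)\psi_k(t),\qquad\psi_k(t)=m(t_k-t)\chi_k(t).
\]
Here $\sum_k|\psi_k(t)|\le C$, so $\|f-T_Nf\|_\infty\le C\sup_{|k|>N}|f(t_k)|\to0$.

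The remaining assertions use one observation. Suppose that $f(t)=\sum_kf(t_k)\psi_k(t)$ for all $f\in\PWo$, and that $\sum_k|\psi_k(t)|\le L$ for all $t$. A block of the series equals $f(t)$ minus the sum of the other terms. Averaging the two resulting estimates gives
\begin{equation}\label{eq:half}
\|T_{M,N}\|\le(L+1)/2 .
\end{equation}
If $\mathcal K(\Lambda)<\infty$, the Hahn--Banach Theorem in $c_0(\Z)$ provides such kernels with $L=\mathcal K(\Lambda)$. This proves the lower bound in the corollary.

Finally, let $t_k=k/(1+\eps)$ and $f\in\B^\infty_\pi$. The function $s\mapsto f(s)\sinc(\eps(t-s))$ lies in $\PW^2_{\pi(1+\eps)}$. Its Shannon expansion at $s=t$ is $f(t)=\sum_kf(t_k)\psi_k(t)$, with
\[
\psi_k(t)=\sinc\big((1+\eps)(t-t_k)\big)\sinc\big(\eps(t-t_k)\big).
\]
These kernels satisfy
\[
\sum_k|\psi_k(t)|\le2+\frac2\pi\sum_{j\ge1}\frac1j\min\Big\{1,\frac1{\eps j}\Big\}=\frac2\pi\log\frac1\eps+O(1).
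\]
This is the upper bound in the corollary, and \eqref{eq:half} gives the one in Theorem~\ref{thm:sharp}.
\end{proof}

\section{The Lower Bound near the Nyquist Rate}\label{sec:lower}

It remains to prove Proposition~\ref{prop:main}. We average the partial sums against two Poisson kernels, one in the time $t$ and one in the place where the sum is cut off. The result is a function in the upper half-plane, bounded in terms of $B$, whose Laplacian is close to $y^{-2}$ for $1\ll y\ll1/\eps$ wherever $Fe^{i\sigma z}$ is not small. The maximum principle then forces an oscillation of about $\log(1/\eps)$. Step~2 is needed only for the sharp constant. Localized inequalities of Bernstein type serve a similar purpose in~\cite{Tao26}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\ell=\log(1/\eps)$. Taking $J=\{t\}$ shows that $B\ge1$, and we may assume that $B\le\ell$. Fix $0<\alpha<1/10$ and put $\eta=\eps^\alpha$. We take $\eps$ small in terms of $\alpha$. All constants $C$ and all constants in $O(\cdot)$ are absolute. We write $z=x+iy$ and set
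\[
h(z)=F(z)e^{i\sigma z}.
\]
Since $|F(z)|\le e^{\sigma|y|}$, we have $|h|\le1$ for $y\ge0$.

\medskip\noindent\emph{Step 1. Cauchy transforms.}
Fix $t\notin\Gamma$. By a), the functionals $g\mapsto\int_{[-R,R]}g\,d\nu_t$ have norm at most $B$ on $\PWo$. By b) and the density of the test functions, they tend to zero as $R\to\infty$ for every $g\in\PWo$.

By a) with $\omega=0$ and summation by parts, the limit
\[
C_t(z)=\lim_{R\to\infty}\int_{[-R,R]}\frac{d\nu_t(s)}{s-z}
\]
exists and is meromorphic. It has at most simple poles on $\Gamma$, and its only other pole is at $t$, with principal part $1/(t-z)$.

Let $|\omega|\le\pi$ and $y\ne0$. The function $s\mapsto(e^{i\omega(s-z)}-1)/(s-z)$ belongs to $\PWo$. So we may insert the factor $e^{i\omega(s-z)}$ in the definition of $C_t$. Integrating by parts, we get
\begin{equation}\label{eq:cauchy}
C_t(z)=e^{-i\omega z}\int_\R\frac{G_t^\omega(s)}{(s-z)^2}\,ds .
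\end{equation}
Here $G_t^\omega$ is the right-continuous primitive of $e^{i\omega s}d\nu_t(s)$ that vanishes at $0$. Any two of its values differ by at most $B$. The choice $\omega=-\pi\operatorname{sgn}y$ gives
\begin{equation}\label{eq:decay}
|C_t(z)|\le\pi Be^{-\pi|y|}/|y| .
\end{equation}

Put $G_t=e^{i\pi t}G_t^{-\pi}$. By \eqref{eq:cauchy}, for all nonreal $z$,
\[
K_t(z):=\int_\R\frac{G_t(s)}{(s-z)^2}\,ds=e^{i\pi(t-z)}C_t(z).
\]
For $y>0$, \eqref{eq:decay} yields
\begin{equation}\label{eq:Kbounds}
|K_t(z)|\le\frac{\pi B}y,\qquad|K_t(\bar z)|\le\frac{\pi Be^{-2\pi y}}y .
\end{equation}

Since $F$ vanishes on $\Gamma$, the function
\[
Q_t(z)=F(z)C_t(z)-\frac{F(t)}{t-z}
\]
is entire. By \eqref{eq:decay}, $|Q_t(z)|\le CB/|y|$ for $0<|y|\le1/\eps$. For real $x$, apply the maximum principle to $(1-\eps^2(\zeta-x)^2)Q_t(\zeta)$ on the disc $|\zeta-x|\le1/\eps$. The first factor has modulus $2\eps|\im\zeta|$ on the boundary, and it is at least $1$ on the vertical diameter. Hence $|Q_t(z)|\le CB\eps$ for $|y|\le1/\eps$.

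By the definitions,
\[
h(z)K_t(z)=\frac{h(t)e^{i\pi\eps(z-t)}}{t-z}+e^{i\pi t}e^{i\pi\eps z}Q_t(z).
\]
For $y>0$ we have $|e^{i\pi\eps(z-t)}-1|\le\pi\eps|z-t|$. Therefore
\begin{equation}\label{eq:key}
h(z)K_t(z)=\frac{h(t)}{t-z}+O(B\eps),\qquad0<y\le1/\eps .
\end{equation}
To leading order, then, $K_t$ is determined by $F$, whatever the coefficients $c_\gamma(t)$ are.

\medskip\noindent\emph{Step 2. Choice of the times.}
We use the inequality of Duffin and Schaeffer~\cite[\S6.2]{Boa54}: if $g\in\B^\infty_a$ is real on $\R$, then $|g(x+iy)|\le\|g\|_\infty\cosh ay$.

For $n\in\Z$, let $M_n>0$ be the maximum of $|F|$ on $\{s\in\R:|s-n|\le\eta^{-4}+1\}$. For $r\in[n,n+1)$, let $t(r)$ be a point where this maximum is attained, chosen to depend only on $n$. Then $t(r)\notin\Gamma$ and $|t(r)-r|\le C\eta^{-4}$.

Apply the inequality to
\[
g(z)=F(z)\,\frac{\sin\eta^2(z-r)}{\eta^2(z-r)}
\]
at the point $r+i/\eta$. The second factor is at least $1$ at this point, and $\|g\|_\infty\le M_n+\eta^2$. We obtain
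\[
|h(r+i/\eta)|\le\kappa\,(M_n+\eta^2),\qquad\kappa:=\tfrac12\big(e^\eta+e^{-2\sigma/\eta}\big)=\tfrac12+o(1).
\]
Define
\[
\tau(r)=\frac{h(r+i/\eta)}{h(t(r))}\cdot\frac{M_n}{M_n+\eta^2}.
\]
Since $|h(t(r))|=M_n$, we have
\begin{equation}\label{eq:tau}
|\tau(r)|\le\kappa\le1,\qquad|\tau(r)h(t(r))-h(r+i/\eta)|\le\eta^2 .
\end{equation}

\medskip\noindent\emph{Step 3. A function with prescribed Laplacian.}
For $y>0$ let
\[
P(z,s)=\frac1{2\pi i}\Big(\frac1{s-z}-\frac1{s-\bar z}\Big)
\]
be the Poisson kernel, and put
\[
U(z)=\iint_{\R^2}\tau(r)G_{t(r)}(s)P(z,r)P(z,s)\,dr\,ds .
\]
The integrand is measurable because $t(r)$ is constant on unit intervals. Both Poisson kernels are harmonic in $z$, so
\[
\Delta_z\big(P(z,r)P(z,s)\big)=\frac1{\pi^2}\Big(\frac1{(s-z)^2(r-\bar z)^2}+\frac1{(s-\bar z)^2(r-z)^2}\Big).
\]
Hence
\begin{equation}\label{eq:lap}
\Delta U(z)=\frac1{\pi^2}\int_\R\tau(r)\Big(\frac{K_{t(r)}(z)}{(r-\bar z)^2}+\frac{K_{t(r)}(\bar z)}{(r-z)^2}\Big)dr .
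\end{equation}
We have $\int|r-z|^{-2}dr=\pi/y$. By \eqref{eq:Kbounds}, the second term in \eqref{eq:lap} contributes $O(Be^{-2\pi y}/y^2)$.

For the first term, \eqref{eq:key} and \eqref{eq:tau} show that for $y\le1/\eps$,
\[
h(z)\tau(r)K_{t(r)}(z)=\frac{h(r+i/\eta)}{r-z}+O\Big(\frac{\eta^2}y+\frac{\eta^{-4}}{y^2}+B\eps\Big).
\]
The residue theorem and Cauchy's estimate $|h'(z)|\le1/y$ give
\[
\int_\R\frac{h(r+i/\eta)}{(r-z)(r-\bar z)^2}\,dr=-\frac{\pi i}{2y^2}\,h(z+i/\eta)=-\frac{\pi i}{2y^2}\Big(h(z)+O\Big(\frac1{\eta y}\Big)\Big).
\]
Wherever $h(z)\ne0$ and $y\le1/\eps$, we conclude that
\begin{equation}\label{eq:lap2}
y^2\Delta U(z)=-\frac i{2\pi}+O\Big(\frac{\eta^2+\eta^{-4}/y+B\eps y}{|h(z)|}+Be^{-2\pi y}\Big).
\end{equation}
Put $Y_0=\eta^{-6}$, $Y_1=\eta^2/\eps$ and
\[
\Omega=\{z:\ Y_0<y<Y_1,\ |h(z)|>\eta\}.
\]
On $\Omega$ the error in \eqref{eq:lap2} is $O(\ell\eta)$, which tends to zero with $\eps$.

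For each $r$, the values of $\im(\tau(r)G_{t(r)}(s))$, $s\in\R$, lie in an interval of length at most $\kappa B$. Let $\mu(r)$ be the mean of their supremum and infimum. This is a bounded measurable function of $r$. Define
\[
V(z)=-2\pi\Big(\im U(z)-\int_\R\mu(r)P(z,r)\,dr\Big).
\]
The subtracted integral is harmonic. For small $\eps$ we therefore have
\begin{equation}\label{eq:V}
|V|\le\pi\kappa B\quad\text{for }y>0,\qquad\Delta V\ge\frac{1-\alpha}{y^2}\quad\text{on }\Omega .
\end{equation}

\medskip\noindent\emph{Step 4. The maximum principle.}
Let $y_0=\eta^3/\eps$ and $z_0=iy_0$. Since $9\alpha<1$, we have $Y_0<y_0<Y_1$. Use \eqref{eq:Kbounds} and \eqref{eq:key} with $t=0$, where $h(0)=1$. This gives
\[
\pi B|h(z_0)|\ge1-CB\eta^3\ge\tfrac12 .
\]
Thus $|h(z_0)|\ge1/(2\pi\ell)>\eta$, and $z_0\in\Omega$.

Consider
\[
\Phi(z)=V(z)+(1-\alpha)\log\frac y{Y_0}-\ell\Big(\frac y{Y_1}+\frac{\log|h(z)|}{\log\eta}\Big).
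\]
The two terms in the last bracket are nonnegative and harmonic on $\Omega$, and $\Delta\log y=-y^{-2}$. By \eqref{eq:V}, $\Phi$ is subharmonic and bounded above on $\Omega$.

At a boundary point with $y=Y_0$, we have $\Phi\le V\le\pi\kappa B$. At every other boundary point, $y=Y_1$ or $|h|=\eta$. There the bracket is at least $1$ while $\log(y/Y_0)\le\ell$, so again $\Phi\le\pi\kappa B$. Since $\Omega$ lies in a strip, the Phragm\'en--Lindel\"of principle gives $\Phi(z_0)\le\pi\kappa B$.

Now $V(z_0)\ge-\pi\kappa B$ and $\log(y_0/Y_0)=(1-9\alpha)\ell$. It follows that
\[
2\pi\kappa B\ge(1-\alpha)(1-9\alpha)\ell-\ell\eta-\frac{\log(2\pi\ell)}\alpha .
\]
Since $\kappa=\frac12+o(1)$, we obtain $\pi B\ge(1-11\alpha)\ell$ for all $\eps$ below a threshold that depends only on $\alpha$. As $\alpha$ was arbitrary, the proposition follows.
\end{proof}

We end with a problem that these results leave open.

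\begin{question}
At density exactly one, the natural order fails for every separated set, while another order succeeds for the real zeros of every function of sine type. Which separated sets $\Lambda$ with $D^-(\Lambda)=1$ carry a sampling series that, in some fixed order, converges uniformly for all $f\in\PWo$? For complete interpolating sequences, can the answer be read off from the generating function?
\end{question}

\end{document}
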